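\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Two-sided estimates in von Neumann's inequality for polynomials on $\ell_p$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Mantero--Tonge problem on the best constant in von Neumann's inequality for $k$-homogeneous polynomials on the unit ball of $\ell_p^n$. For $1<p<\infty$ and $s=\max(2,p')$ we show that its exponent of growth in $n$ is $k/s-\Theta_p(k/\log k)$. We deduce that von Neumann's inequality holds on the ball exactly up to a radius of the form $n^{-1/s}\exp(\Theta_p(\sqrt{\log n}))$, which exceeds the Bohr radius by more than any power of $\log n$. The upper estimates follow from a dimension-free inequality involving $\lceil\log_2k\rceil$ flattenings of a tensor of order $k$.\\

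2020 AMS Classification: Primary 47A13, Secondary 46G25, 15A69, 60G15
\end{abstract}

\section{Introduction}

Von Neumann's inequality of degree $k$ on the unit ball $B_p^n$ of the complex space $\ell_p^n$ is the estimate
\begin{equation}\label{vN}
\|f(T_1,\ldots,T_n)\|\le C\sup_{z\in B_p^n}|f(z)|,
\end{equation}
where $f$ is a $k$-homogeneous polynomial and $T_1,\ldots,T_n$ are commuting operators on a Hilbert space such that $(\|T_1\|,\ldots,\|T_n\|)\in B_p^n$. We denote the best constant by $C_{k,p}(n)$.

For one or two contractions \eqref{vN} holds with $C=1$, by the theorems of von Neumann \cite{vN} and And\^o \cite{An}. Varopoulos \cite{V} showed that no constant works for all $n$. The problem of finding the growth of $C_{k,p}(n)$ was taken up by Dixon \cite{D} for $p=\infty$ and by Mantero and Tonge \cite{MT} for general $p$. With $s=\max(2,p')$, where $1/p+1/p'=1$, their estimates read
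\begin{equation}\label{classical}
n^{(k-1)/s-\lfloor k/2\rfloor/2}\lesssim_{k,p} C_{k,p}(n)\lesssim_{k,p} n^{(k-2)/s}.
\end{equation}
Galicer, Muro and Sevilla-Peris \cite{GMS} stated that for $p\ge2$ the upper estimate is sharp, up to a logarithmic factor if $p<\infty$. Their construction has a gap for $k\ge4$ (see Remark \ref{gap}). We will see that for finite $p$ and large $k$ the statement itself is false.

One can also treat all degrees at once. Let $R_p(n)$ be the largest $r$ such that \eqref{vN} holds with $C=1$ for all polynomials $f$, homogeneous or not, whenever $(\|T_1\|,\ldots,\|T_n\|)\in rB_p^n$. The number $R_\infty(n)$ is the Schur--Agler radius of Knese \cite{K}, who compared it with the Bohr radius. By the triangle inequality $R_p(n)$ is at least the Bohr radius of $B_p^n$, which is of order $(\log n/n)^{1/s}$ \cite{DF,DFOOS}.

In this paper we show that for $1<p<\infty$ and large $k$ neither side of \eqref{classical} is sharp. The true exponent is $k/s$ minus a term of order exactly $k/\log k$ (Theorems \ref{lower} and \ref{upper}). The estimates are uniform enough in $k$ to give the order of $\log(n^{1/s}R_p(n))$, which turns out to be $\sqrt{\log n}$ (Corollary \ref{radius}).

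The upper bound uses commutativity only through the fact that the array $(\langle T_{i_1}\cdots T_{i_k}u,v\rangle)_{i_1,\ldots,i_k}$ has a small trace norm, no matter how its indices are divided into rows and columns. A single such division gives nothing better than \eqref{classical}. We show that $\lceil\log_2k\rceil$ divisions, used together, give much more (Theorem \ref{flat}). The lower bound comes from random sections of tensor powers of the determinant. Tensor powers of antisymmetric states are a well-known source of examples in entanglement theory, see e.g.\ \cite{CSW}. Both bounds rely on a multiplicativity property of injective norms, which was recently established for conjugate pairs of tensors in \cite{Conj}.

Section \ref{notation} fixes the notation and Section \ref{main} contains the statements. The lower bound is proved in Section \ref{lower_proof}. Two matrix lemmas (Section \ref{prelim}) lead to a decomposition theorem for tensors (Section \ref{decomposition}), from which we derive the upper bound (Section \ref{upper_proof}) and the estimates of the radius (Section \ref{radius_proof}). The version of multiplicativity that we need is proved in the appendix.

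\section{Definitions and notation}\label{notation}

We put $s=\max(2,p')$ and $p^*=\max(p,p')$, so that $2\le s\le p^*$. The letter $L$ stands for positive universal constants, which may change from line to line. Logarithms are natural unless a base is shown. For a matrix $x$ we write $\|x\|_\op$, $\|x\|_2$, $\|x\|_1$ for its operator, Hilbert--Schmidt and trace norms, and $|x|=(x^*x)^{1/2}$. The singular value decomposition and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
|\tr(U^*xV)|^2\le \tr(U^*|x^*|U)\,\tr(V^*|x|V)
\end{equation}
for all matrices of compatible sizes.

A tensor of order $k$ is an array $P=(P_\bfi)\in H_1\otimes\cdots\otimes H_k$, where $H_j=\C^{n_j}$ and $\bfi=(i_1,\ldots,i_k)$. Its Euclidean norm is $\|P\|_2$ and its injective norm is
\[
\|P\|_\varepsilon=\sup\{|\langle P,x_1\otimes\cdots\otimes x_k\rangle|\colon \|x_j\|_2\le1,\ 1\le j\le k\}.
\]
For $A\subset[k]=\{1,\ldots,k\}$, the flattening $P^A$ is the matrix with entries $P_\bfi$, whose rows are indexed by $(i_j)_{j\in A}$ and columns by $(i_j)_{j\notin A}$. We write $H_A=\bigotimes_{j\in A}H_j$.

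Let $\cJ$ be a partition of a set $A\subset [k]$ and let $\rho\ge0$ be an operator on $H_A$. Define
\[
\nu_\cJ(\rho)=\sup\Big\{\tr\Big(\rho\bigotimes_{I\in\cJ}X_I\Big)\colon X_I\ge0 \text{ acts on } H_I,\ \|X_I\|_2\le1\Big\}.
\]
By \eqref{CS} with $U=V=\rho^{1/2}$, we get the same number if we drop the condition $X_I\ge0$ and take the modulus of the trace. For a partition $\cJ$ of $[k]$ put
\[
\tn{P}_\cJ=\sup\Big\{\Big\langle\Big(\bigotimes_{I\in\cJ}X_I\Big)P,P\Big\rangle^{1/2}\colon X_I\ge0,\ \|X_I\|_2\le1\Big\}=\nu_\cJ(PP^*)^{1/2},
\]
where $PP^*$ is the operator $x\mapsto\langle x,P\rangle P$. We omit the subscript when $\cJ$ consists of singletons. Clearly $\tn{P}_{\{[k]\}}=\|P\|_2$. Moreover,
\begin{equation}\label{sandwich}
\|P\|_\varepsilon\le\tn{P}\le(\|P\|_\varepsilon\|P\|_2)^{1/2}.
\end{equation}
For the first inequality take $X_j$ of rank one. For the second let $X=\bigotimes_jX_j$. Each $X_j^2$ is positive with trace at most one, so $\|XP\|_2^2=\langle X^2P,P\rangle\le\|P\|_\varepsilon^2$, and $\langle XP,P\rangle\le\|XP\|_2\|P\|_2$.

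By $P^{\boxtimes N}$ we mean $P^{\otimes N}$ regarded as a tensor of order $k$ with factors $H_j^{\otimes N}$. The operator $\rho^{\boxtimes N}$ is defined in the same way.

\begin{prop}\label{mult}
For all $\rho\ge0$, $\cJ$ and $N\ge1$ we have $\nu_\cJ(\rho^{\boxtimes N})=\nu_\cJ(\rho)^N$.
\end{prop}

Together with \eqref{sandwich} this gives
\begin{equation}\label{weakmult}
\|P^{\boxtimes N}\|_\varepsilon\le(\|P\|_\varepsilon\|P\|_2)^{N/2}.
\end{equation}
The rank one case of Proposition \ref{mult} and inequality \eqref{weakmult} are results of \cite{Conj}. We need operators of arbitrary rank, so we give a proof in the appendix, without claiming novelty for it.

\section{Main results}\label{main}

\begin{thm}\label{lower}
For $1<p\le\infty$ and $2\le k\le n$,
\[
C_{k,p}(n)\ge(Lsk^2)^{-k}\,n^{\frac ks-\frac{8k}{s\log k}}.
\]
\end{thm}

\begin{thm}\label{upper}
For $1<p<\infty$, $k\ge2$ and $n\ge1$,
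\[
C_{k,p}(n)\le L^k\,n^{\frac ks-\frac{k}{9p^*\log k}}.
\]
\end{thm}

\begin{cor}\label{radius}
For $1<p<\infty$ and $n\ge3$,
\[
\frac1L\,n^{-1/s}\exp\Big(\frac{\sqrt{\log n}}{9p^*}\Big)\le R_p(n)\le Ls\,n^{-1/s}\exp\big(6\sqrt{\log n}\big).
\]
The upper estimate holds also for $p=\infty$.
\end{cor}

\begin{rem}\label{gap}
For $2\le p<\infty$ and $k/\log k>9p$, Theorem \ref{upper} contradicts the main theorem of \cite{GMS}. The proof there uses polynomials $f=\sum_{J\in\mathcal S}\pm z_J$, where $\mathcal S$ is a partial Steiner system of about $n^{k-1}$ sets of size $k$. It asserts that for any signs certain commuting contractions satisfy $\|f(T)\|\ge\#\mathcal S$. For $k\ge4$, however, these operators send many orthonormal vectors to the same vector up to sign, and so they are not contractions.

No other choice of contractions can do this. For $k=4$ and random signs, the square flattening of the coefficient tensor has operator norm $O(\sqrt{n\log n})$ by the matrix Khintchine inequality. Hence $\|f(T)\|=O(n^{5/2}\sqrt{\log n})$ for all commuting contractions, while $\#\mathcal S$ is of order $n^3$.
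\end{rem}

Theorem \ref{upper} is a consequence of the following inequality, in which no dimension appears. For $k\ge2$ let $t=\lceil\log_2k\rceil$. For $1\le l\le t$ let $A_l$ be the set of $j\in[k]$ such that the $l$-th binary digit of $j-1$ equals one.

\begin{thm}\label{flat}
Let $\beta=1/(2t+2)$. For any tensors $P,S$ of order $k$,
\[
|\langle P,S\rangle|\le600(t+1)\,\|P\|_\varepsilon^{\beta}\,\|P\|_2^{1-\beta}\max_{l\le t}\|S^{A_l}\|_1 .
\]
\end{thm}

The order $1/\log k$ of $\beta$ is optimal, even if all flattenings of $S$ are used (Remark \ref{optimal}).

Two questions remain open. We do not find the exact exponent for an individual degree $k\ge4$. Also, the gain in Theorem \ref{upper} vanishes as $p\to\infty$. For the polydisc we therefore prove only Theorem \ref{lower} and the upper estimate of the radius.

\section{Proof of Theorem \ref{lower}}\label{lower_proof}

Let $r=\min(p,2)$, so that $1/r+1/s=1$, and let $m=\lfloor n/k\rfloor$. Our polynomial will depend on $km\le n$ variables. Let $N$ be the least positive even integer such that $m^{1/s}\le k^{N/4}$. Then
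\begin{equation}\label{N}
N\le\frac{4\log n}{s\log k}+2 .
\end{equation}

\paragraph{Step 1} Let $\Lambda$ be the exterior algebra of $\C^k$, with its standard orthonormal basis. The operators $c_j\omega=e_j\wedge\omega$ are anticommuting contractions on $\Lambda$. For $a\in[k]^N$ let $W_a=c_{a_1}\otimes\cdots\otimes c_{a_N}$. Since $N$ is even, these are commuting contractions on $\Lambda^{\otimes N}$, a space of dimension $2^{Nk}$.

For $x\in\C^{[k]^N}$ put $W(x)=\sum_ax_aW_a$. Let $\Omega=1^{\otimes N}$ and $\Omega'=(e_1\wedge\cdots\wedge e_k)^{\otimes N}$, and define
\[
D(x_1,\ldots,x_k)=\langle W(x_1)\cdots W(x_k)\Omega,\Omega'\rangle .
\]
This is the symmetric $k$-linear form $\det^{\boxtimes N}$. Its coefficients are real and $\|D\|_2^2=(k!)^N$.

Consider the map $(y_1,\ldots,y_j)\mapsto y_1\wedge\cdots\wedge y_j$ on $(\C^k)^j$ as a tensor of order $j+1$. It has injective norm one and Euclidean norm $(k!/(k-j)!)^{1/2}$. By \eqref{weakmult}, for all unit vectors $x_1,\ldots,x_j$,
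\[
\|W(x_1)\cdots W(x_j)\Omega\|\le\Big(\frac{k!}{(k-j)!}\Big)^{N/4}.
\]
If $g_{j+1},\ldots,g_k$ are independent standard Gaussian vectors in $\R^{[k]^N}$, then
\[
\E\|W(g_{j+1})\cdots W(g_k)\Omega\|^2=(k!/j!)^N .
\]
The wedge pairing between forms of degrees $j$ and $k-j$ is given by a signed permutation matrix, and so is its $N$-th tensor power. Therefore, for $0\le j\le k$,
\begin{align}
d_j&:=\Big(\E\sup_{\|x_1\|_2,\ldots,\|x_j\|_2\le1}|D(x_1,\ldots,x_j,g_{j+1},\ldots,g_k)|^2\Big)^{1/2}\nonumber\\
&\le\Big(\frac{k!}{(k-j)!}\Big)^{N/4}\Big(\frac{k!}{j!}\Big)^{N/2}
=(k!)^{N/2}\Big(\binom kj\frac1{j!}\Big)^{N/4}.\label{dj}
\end{align}

\paragraph{Step 2} Let $G_1,\ldots,G_k$ be independent real standard Gaussian matrices with $k^N$ rows and $m$ columns. Denote the columns of $G_j$ by $g^j_1,\ldots,g^j_m$. Define a $k$-homogeneous polynomial on $(\C^m)^k$ by
\[
f(z^1,\ldots,z^k)=D(G_1z^1,\ldots,G_kz^k)=\sum_{\bfi\in[m]^k}F_\bfi\,z^1_{i_1}\cdots z^k_{i_k},
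\]
so that $F_\bfi=D(g^1_{i_1},\ldots,g^k_{i_k})$. Let $Z=\sup\{|f(z^1,\ldots,z^k)|\colon z^1,\ldots,z^k\in B_r^m\}$.

We use Chevet's inequality with Gordon's constant \cite{G}. For a bounded symmetric set $K\subset\R^{[k]^N}$ of Euclidean radius $\sigma$ it gives
\[
\E\sup_{z\in B_r^m\cap\R^m,\ y\in K}\langle G_1z,y\rangle\le\E\sup_{y\in K}\langle g_1^1,y\rangle+\sigma\sqrt s\,m^{1/s}.
\]
Here we used that $B_r^m\subset B_2^m$ and that the $\ell_s$ norm of a standard Gaussian vector in $\R^m$ has mean at most $\sqrt s\,m^{1/s}$. By the Gaussian Poincar\'e inequality, the supremum on the left has variance at most $\sigma^2$. Its $L_2$ norm is thus at most $\E\sup_{y\in K}\langle g_1^1,y\rangle+2\sigma\sqrt s\,m^{1/s}$.

We apply this estimate to $G_1,\ldots,G_k$ in turn, each time conditioning on all other variables and using the triangle inequality in $L_2$. Each application replaces one argument of $D$ either by a Gaussian vector, or by a supremum over the Euclidean ball with the factor $2\sqrt s\,m^{1/s}$. Passing from real to complex $z^j$ costs a factor $2^k$. By \eqref{dj} and the inequalities $m^{1/s}\le k^{N/4}$, $\binom kj\le2^k$ and $k^j/j!\le e^k$, we obtain
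\begin{equation}\label{Z}
(\E Z^2)^{1/2}\le2^k\sum_{j=0}^k\binom kj(2\sqrt s\,m^{1/s})^jd_j\le(8\sqrt s)^k(k!)^{N/2}(2e)^{Nk/4}.
\end{equation}

\paragraph{Step 3} The $km$ operators $U^j_i=W(g^j_i)$ commute, and
\[
\langle f(U)\Omega,\Omega'\rangle=\sum_\bfi F_\bfi^2,\qquad \E\sum_\bfi F_\bfi^2=m^k(k!)^N .
\]
Let $\kappa=\max_{i,j}\|U^j_i\|$. We recall from \cite[Theorem 1.5]{T} that for $d\times d$ matrices $B_a$ and independent standard Gaussian variables $\gamma_a$,
\[
\mathbb P\Big(\Big\|\sum_a\gamma_aB_a\Big\|\ge u\Big)\le2d\,e^{-u^2/2v}
\]
whenever $\|\sum_a B_aB_a^*\|\le v$ and $\|\sum_a B_a^*B_a\|\le v$. We take $d=2^{Nk}$ and $v=k^N$. Since $\log m\le sNk/4$, we have $\log(2dkm)\le2sNk$. The union bound gives $\mathbb P(\kappa^2\ge k^N(4sNk+2y))\le e^{-y}$ for $y\ge0$, whence
\begin{equation}\label{kappa}
(\E\kappa^{2k})^{1/k}\le5sNk\cdot k^N .
\end{equation}

The tuple $U/(\kappa(km)^{1/p})$ is admissible in \eqref{vN}, and $|f|\le(km)^{k/r-k/p}Z$ on $B_p^{km}$. Hence
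\[
\sum_\bfi F_\bfi^2\le C_{k,p}(n)\,(km)^{k/r}\kappa^kZ .
\]
We take expectations and use the Cauchy--Schwarz inequality, \eqref{Z}, \eqref{kappa} and $k!\ge(k/e)^k$. This yields
\[
C_{k,p}(n)^{1/k}\ge\frac{m^{1/s}}{k^{1/r}\sqrt{5sNk}\cdot8\sqrt s\cdot e^{N/2}(2e)^{N/4}}\ge\frac{m^{1/s}e^{-2N}}{18s\,k^{3/2}}.
\]
The theorem follows from \eqref{N} and $m\ge n/(2k)$. \qed

\begin{rem}\label{optimal}
The flattening $D^A$ has rank $\binom k{\#A}^N$, so $\|D^A\|_1\le2^{Nk/2}\|D\|_2$ for every $A$. By \eqref{weakmult}, $\|D\|_\varepsilon\le\|D\|_2^{1/2}$. Suppose that the inequality of Theorem \ref{flat} holds with some exponent $\beta$, a constant depending only on $k$, and the maximum taken over all flattenings. Taking $P=S=D$ and $N\to\infty$ we get $(k!)^{\beta/4}\le2^{k/2}$. Thus $\beta\le L/\log k$.
\end{rem}

\section{Preliminary facts}\label{prelim}

\subsection{Factorizations of a flattening}

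For a partition $\cJ$ of $[k]$ and $\emptyset\ne A\subsetneq[k]$, let $\cJ_A$ be the partition of $A$ formed by the nonempty sets $I\cap A$, $I\in\cJ$. Then $\cJ\wedge A=\cJ_A\cup\cJ_{A^c}$ is the refinement of $\cJ$ by $A$.

\begin{lem}\label{factor}
If $P^A=uv^*$ for some matrices $u,v$, then
\[
\tn{P}_\cJ^2\le\nu_{\cJ_A}(uu^*)\,\nu_{\cJ_{A^c}}(vv^*).
\]
\end{lem}

\begin{proof}
Let $X=\bigotimes_{I\in\cJ}X_I$, where $X_I\ge0$ and $\|X_I\|_2\le1$. We use $\alpha,\alpha'$ for row indices and $\gamma,\gamma'$ for column indices of $P^A$. Rearrange the entries of $X$ into the matrix
\[
x_{(\alpha,\alpha'),(\gamma,\gamma')}=X_{(\alpha,\gamma),(\alpha',\gamma')}.
\]
Then $x=\bigotimes_Ix_I$, where $x_I$ is the corresponding rearrangement of $X_I$, so $\|x_I\|_2\le1$. (If $I$ is contained in $A$ or in $A^c$, then $x_I$ is a column or a row.) With $U=u\otimes\bar u$ and $V=v\otimes\bar v$ we have $P^A\otimes\overline{P^A}=UV^*$ and
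\[
\langle XP,P\rangle=\tr\big((UV^*)^*x\big)=\tr(U^*xV).
\]

Put $\rho=uu^*$. As $\bar\rho$ is the transpose of $\rho$,
\[
\tr(U^*|x^*|U)=\tr\Big((\rho\otimes\bar\rho)\bigotimes_I|x_I^*|\Big)=\tr\Big(\rho^{\boxtimes2}\bigotimes_Iy_I\Big),
\]
where $y_I$ is obtained from $|x_I^*|$ by transposition in the primed indices. Since $\|y_I\|_2\le1$, Proposition \ref{mult} bounds this trace by $\nu_{\cJ_A}(\rho)^2$. In the same way $\tr(V^*|x|V)\le\nu_{\cJ_{A^c}}(vv^*)^2$. It remains to apply \eqref{CS}.
\end{proof}

\subsection{Truncation of singular values}

Removing the singular values below $\theta$ from a matrix of Hilbert--Schmidt norm one leaves a matrix of trace norm at most $1/\theta$. We need a weighted form of this fact.

\begin{lem}\label{truncation}
Let $a,b$ be positive definite matrices and let $\theta,\kappa>0$. If $\|M\|_2\le1$ and $\|aMb\|_2\le\kappa$, then there is a matrix $M'$ such that
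\[
\|M'\|_2\le1,\qquad\|M-M'\|_\op\le\theta,\qquad\|aM'b\|_1\le576\,\kappa/\theta .
\]
\end{lem}

\begin{proof}
For $i\in\mathbb Z$ let $E_i$ and $F_i$ be the spectral projections of $a$ and $b$ corresponding to the interval $(4^{-i-1},4^{-i}]$. Put $M_{ij}=E_iMF_j$. Choose $m_0\in\mathbb Z$ with $16\kappa\le4^{-m_0}<64\kappa$. We have $\|aM_{ij}b\|_2\ge4^{-i-j-2}\|M_{ij}\|_2$, so for each $l\in\mathbb Z$,
\[
\sum_{i+j=m_0+l}\|M_{ij}\|_2^2\le\min(1,16^l).
\]

Let $\theta_l=2^{-|l|}\theta/3$. For $i+j=m_0+l$, let $M'_{ij}$ be the part of the singular value decomposition of $M_{ij}$ corresponding to singular values greater than $\theta_l$. Set $M'=\sum_{i,j}M_{ij}'$. Since $M'_{ij}=E_iM'_{ij}F_j$, we have $\|M'\|_2\le\|M\|_2$.

For fixed $l$, the matrix $\sum_{i+j=m_0+l}(M_{ij}-M_{ij}')$ is an orthogonal direct sum of blocks of norm at most $\theta_l$. Hence $\|M-M'\|_\op\le\sum_l\theta_l=\theta$. Finally, $\|M'_{ij}\|_1\le\|M_{ij}\|_2^2/\theta_l$, so
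\[
\|aM'b\|_1\le\sum_{l\in\mathbb Z}4^{-m_0-l}\,\frac{\min(1,16^l)}{\theta_l}=\frac{3\cdot4^{-m_0}}\theta\sum_{l\in\mathbb Z}2^{-|l|}\le\frac{576\kappa}\theta .\qedhere
\]
\end{proof}

\section{The decomposition theorem}\label{decomposition}

The next proposition lets us undo the refinement of a partition by $A$, after discarding a tensor whose flattening along $A$ has small operator norm. Its constant does not depend on the number of blocks that $A$ cuts. This is why logarithmically many steps will be enough.

\begin{prop}\label{onecut}
Let $\cJ$ be a partition of $[k]$, $\emptyset\ne A\subsetneq[k]$ and $\theta>0$. Every tensor $P$ with $\|P\|_2\le1$ can be written as $P=Q+P'$, where
\[
\|Q^A\|_\op\le\theta,\qquad\|P'\|_2\le1,\qquad\tn{P'}_\cJ\le\frac{600}\theta\,\tn{P}_{\cJ\wedge A}.
\]
\end{prop}

\begin{proof}
We may assume that $P\ne0$. Write $M=P^A$ and $q=\tn{P}_{\cJ\wedge A}>0$. Let $\cY_A$ be the convex hull of the operators $\bigotimes_{I\in\cJ_A}X_I$ with $X_I\ge0$ and $\|X_I\|_2\le1$, and define $\cY_{A^c}$ likewise. These sets are compact and invariant under transposition. For $Y\in\cY_A$ and $Z\in\cY_{A^c}$,
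\begin{equation}\label{YZ}
\|Y^{1/2}MZ^{1/2}\|_2^2=\tr(M^*YMZ)=\langle(Y\otimes Z^{\mathsf T})P,P\rangle\le q^2 .
\end{equation}
Let $\mathcal C$ be the convex set of triples $(M',\rho,\sigma)$ such that
\[
\|M'\|_2\le1,\qquad\|M-M'\|_\op\le\theta,\qquad
\begin{pmatrix}\rho&M'\\M'^*&\sigma\end{pmatrix}\ge0 .
\]
The last condition holds if and only if $\rho=uu^*$, $\sigma=vv^*$ and $M'=uv^*$ for some $u,v$.

Fix $Y\in\cY_A$ and $Z\in\cY_{A^c}$. By \eqref{YZ}, for small $\delta>0$ the matrices $a=(Y+\delta\,\mathrm{Id})^{1/2}$ and $b=(Z+\delta\,\mathrm{Id})^{1/2}$ satisfy $\|aMb\|_2\le1.01q$. Take $M'$ from Lemma \ref{truncation} and write $aM'b=u_0v_0^*$ with $\|u_0\|_2^2=\|v_0\|_2^2=\|aM'b\|_1$. For $u=a^{-1}u_0$ and $v=b^{-1}v_0$, the triple $(M',uu^*,vv^*)$ belongs to $\mathcal C$ and
\[
\tr(Yuu^*)+\tr(Zvv^*)\le\|u_0\|_2^2+\|v_0\|_2^2\le1164\,q/\theta .
\]

The expression $\tr(Y\rho)+\tr(Z\sigma)$ is affine both on $\mathcal C$ and on the compact convex set $\cY_A\times\cY_{A^c}$. By the minimax theorem \cite{S} there is a single triple $(M',\rho,\sigma)\in\mathcal C$ with
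\[
\nu_{\cJ_A}(\rho)+\nu_{\cJ_{A^c}}(\sigma)=\max_{Y,Z}\big(\tr(Y\rho)+\tr(Z\sigma)\big)\le1200\,q/\theta .
\]
Let $P'$ be the tensor with $(P')^A=M'$. Lemma \ref{factor} and the inequality between the geometric and arithmetic means give $\tn{P'}_\cJ\le600q/\theta$.
\end{proof}

\begin{thm}\label{decomp}
If $\|P\|_2\le1$ and $\theta>0$, then $P=Q_1+\cdots+Q_t+P_0$, where
\[
\|Q_l^{A_l}\|_\op\le\theta\quad(1\le l\le t),\qquad\|P_0\|_2\le(600/\theta)^t\,\tn{P}.
\]
\end{thm}

\begin{proof}
Let $\cJ_0=\{[k]\}$ and $\cJ_l=\cJ_{l-1}\wedge A_l$. The sets $A_1,\ldots,A_t$ separate the points of $[k]$, so $\cJ_t$ consists of singletons. Put $P_t=P$. For $l=t,t-1,\ldots,1$, Proposition \ref{onecut} gives $P_l=Q_l+P_{l-1}$ with $\|Q_l^{A_l}\|_\op\le\theta$, $\|P_{l-1}\|_2\le1$ and
\[
\tn{P_{l-1}}_{\cJ_{l-1}}\le(600/\theta)\,\tn{P_l}_{\cJ_l}.
\]
Since $\tn{P_0}_{\cJ_0}=\|P_0\|_2$, the assertion follows.
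\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
By homogeneity we may assume that $\|P\|_2=1$ and $\max_l\|S^{A_l}\|_1=1$. In particular $\|S\|_2\le1$. Let $\eta=\tn{P}^{1/(t+1)}$ and apply Theorem \ref{decomp} with $\theta=600\eta$. Then $\|P_0\|_2\le\eta$ and
\[
|\langle P,S\rangle|\le\sum_{l=1}^t\|Q_l^{A_l}\|_\op\|S^{A_l}\|_1+\|P_0\|_2\|S\|_2\le600(t+1)\eta .
\]
By \eqref{sandwich}, $\eta\le\|P\|_\varepsilon^\beta$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{upper_proof}

Let $f$ be $k$-homogeneous with $|f|\le1$ on $B_p^n$. Write $f(z)=\sum_\bfi F_\bfi z_{i_1}\cdots z_{i_k}$ with $F$ symmetric. By the polarization inequality,
\begin{equation}\label{polar}
\Big|\sum_\bfi F_\bfi\,y^1_{i_1}\cdots y^k_{i_k}\Big|\le\frac{k^k}{k!}\prod_{j=1}^k\|y^j\|_p\le e^k\prod_{j=1}^k\|y^j\|_p .
\end{equation}
Let $T_1,\ldots,T_n$ commute, with $\sum_i\|T_i\|^p\le1$, and let $u,v$ be unit vectors. Put $w_i=\|T_i\|^p+1/n$, so that $w_i\ge1/n$ and $\sum_iw_i\le2$. The operators $U_i=w_i^{-1/p}T_i$ are commuting contractions. With $w_\bfi=w_{i_1}\cdots w_{i_k}$ define
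\[
P_\bfi=w_\bfi^{1/p-1/2}F_\bfi,\qquad S_\bfi=w_\bfi^{1/2}\langle U_{i_1}\cdots U_{i_k}u,v\rangle .
\]
Then $\langle f(T)u,v\rangle=\sum_\bfi P_\bfi S_\bfi$. We estimate the three quantities which appear in Theorem \ref{flat}.

\paragraph{Step 1} By commutativity, for any $A\subset[k]$,
\[
S_\bfi=\Big\langle\prod_{j\notin A}\big(w_{i_j}^{1/2}U_{i_j}\big)u,\ \prod_{j\in A}\big(w_{i_j}^{1/2}U_{i_j}^*\big)v\Big\rangle .
\]
Thus $S^A$ is a product of two operators with Hilbert--Schmidt norms at most $2^{\#A/2}$ and $2^{(k-\#A)/2}$. Hence $\|S^A\|_1\le2^{k/2}$.

\paragraph{Step 2} We claim that
\begin{equation}\label{Pbounds}
\|P\|_2\le(2e)^kn^{k/s},\qquad\|P\|_\varepsilon\le(2e)^kn^{k/s-k/p^*}.
\end{equation}

Suppose first that $p\ge2$, so $s=2$ and $p^*=p$. We square \eqref{polar} for $y^j_i=\pm w_i^{1/p}$ and average over independent signs. This gives $\sum_\bfi w_\bfi^{2/p}|F_\bfi|^2\le(2e)^{2k}$, and the first bound follows because $w_\bfi^{-1}\le n^k$. For any $x\in\C^n$,
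\[
\|(w_i^{1/p-1/2}x_i)_i\|_p\le n^{1/2-1/p}\|x\|_2,
\]
which together with \eqref{polar} gives the second bound.

Now let $p<2$, so $s=p^*=p'$. By \eqref{polar}, $|F_\bfi|\le e^k$. By concavity, $\sum_iw_i^{2/p-1}\le2n^{2/p'}$. These two facts give the first bound. H\"older's inequality shows that
\[
\|(w_i^{1/p-1/2}x_i)_i\|_p\le2^{1/p-1/2}\|x\|_2,
\]
and the second bound follows again from \eqref{polar}.

\paragraph{Step 3} Theorem \ref{flat}, applied to $P$ and $\bar S$, together with Step 1 and \eqref{Pbounds}, yields
\[
|\langle f(T)u,v\rangle|\le600(t+1)\,2^{k/2}(2e)^k\,n^{k/s-\beta k/p^*}.
\]
Since $2t+2\le6\log_2k\le9\log k$ for $k\ge2$, the theorem is proved. \qed

\section{Proof of Corollary \ref{radius}}\label{radius_proof}

By homogeneity, $R_p(n)\le C_{k,p}(n)^{-1/k}$ for every $k$. The upper estimate follows from Theorem \ref{lower} with $k=\lceil\exp(\sqrt{\log n})\rceil$, since $2\le k\le n$ and $s\ge2$.

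For the lower estimate we will use in high degrees the standard bound
\begin{equation}\label{highdeg}
C_{k,p}(n)\le e^k\binom{n+k-1}k^{1/s}\le L^k(1+n/k)^{k/s}.
\end{equation}
To verify it, let $f=\sum_{|\alpha|=k}c_\alpha z^\alpha$ be bounded by one on $B_p^n$ and let $\lambda_i=\|T_i\|$. Then $\|f(T)\|\le\sum_\alpha|c_\alpha|\lambda^\alpha$. If $p\ge2$, Parseval's identity gives $\sum_\alpha|c_\alpha|^2\lambda^{2\alpha}\le1$. If $p<2$, the Cauchy estimates give $|c_\alpha|^p\le k^k/\alpha^\alpha\le e^kk!/\alpha!$, so that $\sum_\alpha|c_\alpha|^p\lambda^{p\alpha}\le e^k$. In both cases \eqref{highdeg} follows by H\"older's inequality.

We now use $C_{1,p}(n)=1$, Theorem \ref{upper} for $2\le k\le\exp(\sqrt{\log n})$, and \eqref{highdeg} for larger $k$. We find that for all $k\ge1$,
\[
C_{k,p}(n)^{1/k}\le\Gamma:=Ln^{1/s}\exp\Big(-\frac{\sqrt{\log n}}{9p^*}\Big).
\]
Let $f=\sum_{k\ge0}f_k$ be the homogeneous expansion of a polynomial bounded by one on $B_p^n$. Wiener's inequality for Taylor coefficients, applied on each complex line through the origin, gives $|f_k|\le1-|f_0|^2$ on $B_p^n$ for $k\ge1$. If $(\|T_i\|)_i\in(3\Gamma)^{-1}B_p^n$, then
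\[
\|f(T)\|\le|f_0|+(1-|f_0|^2)\sum_{k\ge1}3^{-k}\le1 .
\]
Therefore $R_p(n)\ge(3\Gamma)^{-1}$. \qed

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{mult}]
After merging the factors within each block, we may assume that $\cJ$ consists of singletons, and we drop it from the notation. Taking tensor products of test operators shows that $\nu$ is supermultiplicative. It is therefore enough to prove that
\begin{equation}\label{polyN}
\nu(\rho^{\boxtimes N})\le\pi(N)\,\nu(\rho)^N\qquad(N\ge2)
\end{equation}
for some polynomial $\pi$ depending only on the dimensions. Indeed, we then have $\nu(\rho^{\boxtimes N})^l\le\pi(Nl)\nu(\rho)^{Nl}$, and we can let $l\to\infty$. We will obtain \eqref{polyN} by finding a maximizer which is invariant under permutations of the $N$ copies.

Let $K_j$ be the space of operators on $H_j$, with the inner product $\langle Y,Z\rangle=\tr(YZ^*)$. For $Y,Z\in K_j$ let $|Y\rangle\langle Z|$ be the operator $V\mapsto\langle V,Z\rangle Y$ on $K_j$. For $X=(X_j)_j$ with $X_j\in K_j^{\otimes N}$ put $F(X)=\tr(\rho^{\boxtimes N}\bigotimes_jX_j)$. Thus $\mu:=\nu(\rho^{\boxtimes N})$ is the maximum of $|F|$ over tuples of unit vectors. We may assume that $\mu>0$.

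We consider several ways of viewing an element of $K_j^{\otimes N}$ as an operator. In the standard view it acts on $H_j^{\otimes N}$. In the view $(1,2)$ it acts on $K_j\otimes H_j^{\otimes(N-2)}$, according to the rule
\[
Y_1\otimes Y_2\otimes\cdots\otimes Y_N\longmapsto|Y_1\rangle\langle Y_2^*|\otimes Y_3\otimes\cdots\otimes Y_N .
\]
The view $(a,b)$ is defined analogously for any $1\le a<b\le N$. Each view is a linear isometry onto the space of all operators with the Hilbert--Schmidt norm. If $x_j$ represents $X_j$ in a given view, then
\[
F(X)=\tr\Big(\Theta\bigotimes_jx_j\Big)\quad\text{with }\Theta\ge0 .
\]
Namely, $\Theta=\rho^{\otimes N}$ in the standard view and $\Theta=|\rho\rangle\langle\rho|\otimes\rho^{\otimes(N-2)}$ in the other ones, as one checks on elementary tensors. By \eqref{CS}, if $(x_j)_j$ maximizes $|F|$, then so do $(|x_j|)_j$ and $(|x_j^*|)_j$.

For each $j$ choose finitely many positive definite operators $Y_{j,l}$ which span $K_j$, and let $W_j=\sum_lY_{j,l}^{\otimes N}$. Then $W_j$ is positive definite in every view. Among the maximizers of $|F|$, which form a compact set, choose $X$ for which
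\[
\Phi(X)=\sum_j\operatorname{Re}\langle X_j,W_j\rangle
\]
is largest. Fix a view and let $x_j,w_j$ represent $X_j,W_j$ in it. Write $x_j=u_j|x_j|$ with $u_j$ unitary. Then
\[
\tr(w_j|x_j|)+\tr(w_j|x_j^*|)-2\operatorname{Re}\tr(w_jx_j)=\big\||x_j|^{1/2}(\mathrm{Id}-u_j^*)w_j^{1/2}\big\|_2^2 .
\]
By the choice of $X$, the sum over $j$ of the left-hand sides is nonpositive. Hence all the right-hand sides vanish. As $w_j$ is invertible, $x_j=|x_j|$. So $X_j$ is self-adjoint in every view.

Taking the adjoint in the standard view maps $Y_1\otimes\cdots\otimes Y_N$ to $Y_1^*\otimes\cdots\otimes Y_N^*$. Taking it in the view $(a,b)$ does the same and in addition exchanges the factors $a$ and $b$. Consequently $X_j$ is invariant under all transpositions, that is, it lies in the symmetric subspace of $K_j^{\otimes N}$.

The dimension $\pi_j(N)$ of this subspace is a polynomial in $N$. By Schur's lemma,
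\[
X_j=\pi_j(N)\int\langle X_j,Y^{\otimes N}\rangle\,Y^{\otimes N}\,dY,
\]
where $dY$ is the uniform probability measure on the unit sphere of $K_j$. For unit vectors $Y_j\in K_j$ we have $|F((Y_j^{\otimes N})_j)|=|\tr(\rho\bigotimes_jY_j)|^N\le\nu(\rho)^N$. Hence $\mu\le\nu(\rho)^N\prod_j\pi_j(N)$, which is \eqref{polyN}.
\end{proof}

\end{document}
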